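\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Positivity bounds on the quasi-two-body decays $B^{0}\to T(\pi\pi,K\bar K,\pi\eta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decays of the $B^0$ into a tensor meson $T=a_2(1320)$, $K_2^*(1430)$, $f_2(1270)$ or $f_2'(1525)$ and an $S$-wave pseudoscalar pair. Existing predictions assume a $q\bar q$ structure for the light scalars, a mixing angle $\theta$, resonance line shapes and a value for a Gegenbauer coefficient. We replace these assumptions by three positivity inequalities. The results are as follows. (a) A sum rule including $O(\alpha_s)$ and condensate corrections limits the leading-twist coupling of the pair. For the $a_0(980)$, whatever its structure, it gives $|\bar fB_1|\le0.19$~GeV at $\mu=1$~GeV, which excludes the standard value $0.34\pm0.04$~GeV. (b) We give the leading-power $O(\alpha_s)$ amplitudes and the scalar penguin in closed form. They contain vertex, quark-loop and chromomagnetic terms that earlier calculations of these decays omit. (c) To this accuracy we bound the branching fractions of all 26 modes studied by Mu and Yu. For pair masses below $1.2$~GeV, ${\cal B}(B^0\to f_2\pi^0\eta)\le1.8\times10^{-6}$ and ${\cal B}(B^0\to a_2^+\pi^-\eta)\le9\times10^{-8}$, about 20 and 60 times below the previous predictions. (d) The Gegenbauer uncertainty of ${\cal B}(B^0\to a_2^-a_0^+)$ falls from $^{+100}_{-57}\%$ to $\pm21\%$. (e) The measured rate of $B^0\to K_2^{*0}f_0(980)$ implies $|{\cal A}_{CP}|\le11\%$ for any $\theta$. Results (b)--(e) do not include annihilation or other nonfactorizable power corrections.
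\end{abstract}

\maketitle

\section{Introduction}

A $B$ decay into a tensor and a scalar meson has no factorizable tree amplitude. A local $V\pm A$ current cannot create spin two, and its coupling to the $a_0(980)$, $f_0(980)$ and $f_0(500)\equiv\sigma$ vanishes in the isospin limit. The rates therefore measure gluon exchange and the odd moments of the distribution amplitudes (DAs). Diehl and Hiller pointed this out, and noted that a continuum state can take the place of a resonance~\cite{DH}.

The BaBar Collaboration has observed $B^0\to K_2^{*0}f_0(980)$~\cite{BaBar}, and Li \emph{et al.} calculated this decay in the perturbative QCD (pQCD) approach~\cite{Li}. Mu and Yu extended the analysis to 26 quasi-two-body modes $B^0\to TS[\to P_1P_2]$ and found branching fractions as large as $4.1\times10^{-5}$~\cite{MY}. As far as we know, theirs is still the only calculation of this set of decays. The annihilation modes $B_c\to ST$ have since been studied in Ref.~\cite{WLX}.

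All these calculations treat the scalars as $q\bar q$ states with an $f_0$--$\sigma$ mixing angle $\theta$. Two-body studies usually take the Gegenbauer moments from the sum rules of Cheng, Chua and Yang~\cite{CCY}. Reference~\cite{MY} uses Flatt\'e and Breit--Wigner line shapes and a coefficient $0.3\pm0.1$ or $0.3\pm0.2$, whose error alone changes many rates by about $100\%$.

In this paper we determine what can be said about the same decays with no model for the scalars. The pair enters the amplitudes through three kinds of matrix element. The square of each is part of a positive spectral function whose integral can be calculated. The branching fractions are then bounded for every quark content, mixing angle and line shape.

The ingredients come from several sources. Positivity has long been used to bound form factors and quark masses~\cite{BGL,LRT}. The spin-two part of our correlator gives the tensor-meson sum rule of Ref.~\cite{AS}, and perturbative correlators of composite operators are studied in Ref.~\cite{MV}. The decay kernels are those of QCD factorization~\cite{BBNS}, which has been applied to final states with one scalar~\cite{CCY}, one tensor~\cite{CY} or a collinear pair~\cite{KMV}. To our knowledge, the sum-rule bound on the $S$-wave DA and its consequences for $B\to TS$ are new.

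Our results have two levels of validity. The bound on the DA needs only positivity and the operator product expansion (OPE). The bounds on the rates also need the heavy-quark expansion, and hold to the order stated in Sec.~\ref{sec:amp}. For most modes we obtain upper limits and not central values.

Section~\ref{sec:frame} derives the inequalities and the amplitudes. Section~\ref{sec:num} gives the numbers, and Sec.~\ref{sec:sum} summarizes them. The Appendix contains the OPE calculation and the amplitude coefficients.

\section{The Theoretical Framework and Helicity Amplitudes}\label{sec:frame}

\subsection{The wave functions}

Let $X=P_1P_2$ be an $S$-wave pair of momentum $p$ and mass $\omega$. We write $X^\pm$ and $X_1$ for the charged and neutral isovector pairs ($\pi\eta$, $K\bar K$), and $X_0$ for the isoscalar ones ($\pi\pi$, $K\bar K$). The light quarks are taken massless. For a lightlike vector $z$, the leading-twist DA is defined by
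\begin{equation}
\langle X|\bar q_1(\tau z)\slashed z\,q_2(0)|0\rangle=z\!\cdot\!p\int_0^1dx\,e^{ix\tau z\cdot p}\,\Phi_X(x),\qquad
\Phi_X=18\,\beta(\omega)\,x\bar x(2x-1)+\dots
\label{DA}
\end{equation}
Here $\bar x=1-x$, a Wilson line is understood, and the dots stand for higher Gegenbauer polynomials. The first moment is the matrix element of a local operator,
\begin{equation}
O=\bar q_1\slashed z\,(iz\cdot\overleftrightarrow D)\,q_2,\qquad
\langle X|O|0\rangle=\tfrac35\,\beta\,(z\cdot p)^2 ,
\label{op}
\end{equation}
with $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$. The higher polynomials do not contribute to Eq.~(\ref{op}).

For a narrow scalar meson, $\beta=\bar fB_1$ in the notation of Ref.~\cite{CCY}. In Ref.~\cite{MY}, $|\beta|$ is the Gegenbauer coefficient times the timelike form factor $|F_S(\omega)|$. Only helicity zero of the tensor meson contributes. Its DA has the form~(\ref{DA}) with $\beta_T=\frac53\sqrt{2/3}\,f_T$~\cite{CY}.

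We also need the scalar density and the transition form factors at maximal recoil. Up to conventional phases,
\begin{equation}
\chi(\omega)=\frac{2}{m_b}\langle X|\bar q_1q_2|0\rangle,\qquad
\langle X^+|\bar u\slashed q\gamma_5b|\bar B^0\rangle=M_B^2F(\omega),\qquad
\langle T|\bar q_1\slashed q\gamma_5b|\bar B^0\rangle=M_B^2F_T ,
\end{equation}
where $q$ is the momentum transfer. For neutral states we use the currents $(\bar uu\mp\bar dd)/\sqrt2$, and the factor $1/\sqrt2$ of the $d\bar d$ component is taken out of the form factor. An isoscalar pair has two further functions $\beta_s$ and $\chi_s$, defined with $\bar ss$. We assume no relation among $\beta$, $\beta_s$, $\chi$, $\chi_s$ and $F$.

For any one of these functions, $g$, define
\begin{equation}
\|g\|^2=\sum_X\int^{\omega_c}d\omega\,\frac{|\vec p_1|}{4\pi^2}\,|g_X(\omega)|^2 .
\label{norm}
\end{equation}
The sum runs over the channels of given charge and isospin, with a factor $1/2$ for identical mesons, and $\vec p_1$ is the meson momentum in the pair rest frame. A narrow resonance contributes the square of its coupling.

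\subsection{Positivity bounds}

Consider the correlator
\begin{equation}
i\int d^4x\,e^{iqx}\langle0|T\,O^\dagger(x)O(0)|0\rangle=(z\cdot q)^4\,\Pi(q^2).
\end{equation}
Its spectral density $\rho={\rm Im}\,\Pi/\pi$ is a sum of nonnegative terms,
\begin{equation}
(z\cdot q)^4\rho(q^2)=\sum_N(2\pi)^3\delta^4(q-p_N)\,|\langle N|O|0\rangle|^2 .
\end{equation}
Different partial waves do not interfere after the angular integration. Keeping only the $S$-wave pairs therefore gives
\begin{equation}
\rho(\omega^2)\ge\frac9{25}\sum_X\frac{|\vec p_1|}{8\pi^2\omega}\,|\beta_X|^2 .
\end{equation}
We multiply by $e^{-\omega^2/M^2}$, integrate over $\omega^2$, and use $e^{-\omega^2/M^2}\ge e^{-\omega_c^2/M^2}$ below the cut. For every Borel mass $M$,
\begin{equation}
\|\beta\|^2\le\frac{25}{9}\,e^{\omega_c^2/M^2}\,{\cal S}(M^2),\qquad
{\cal S}(M^2)=\int_0^\infty ds\,e^{-s/M^2}\rho(s).
\label{bbound}
\end{equation}
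This inequality is exact. It uses no continuum threshold and no pole dominance. The Appendix derives the OPE of the right-hand side in the $\overline{\rm MS}$ scheme:
\begin{equation}
{\cal S}=\frac{M^2}{20\pi^2}\left[1+\frac{\alpha_s}{\pi}\left(\frac{16}{9}\Big(\ln\frac{M^2}{\mu^2}-\gamma_E\Big)-\frac{253}{135}\right)\right]
-\frac{\langle\frac{\alpha_s}{\pi}G^2\rangle}{36M^2}
+\frac{304\pi}{81}\frac{\alpha_s\langle\bar qq\rangle^2}{M^4}+\dots
\label{OPE}
\end{equation}
Disconnected diagrams start at $O(\alpha_s^2)$, so Eq.~(\ref{OPE}) also holds for the two isoscalar currents.

The same argument applies to the scalar density. We use its known perturbative Borel transform~\cite{CK}, with $a=\alpha_s(M)/\pi$ and $\mu=M$:
\begin{equation}
\|\langle X|\bar q_1q_2|0\rangle\|^2\le e^{\omega_c^2/M^2}{\cal S}_0,\qquad
{\cal S}_0=\frac{3M^4}{8\pi^2}\left(1+4.82a+21.98a^2+53.1a^3+31.6a^4\right)+\dots
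\label{sbound}
\end{equation}

The third inequality comes from inclusive decay. Couple the current $\bar u\slashed q\gamma_5b$ to a fictitious massless colorless particle. At leading order in $\alpha_s$ and $1/m_b$, its inclusive emission rate equals that of a free quark~\cite{CGG}. The spin-averaged squared matrix element of the quark is $2m_b^2\,p_b\cdot p_u=m_b^4$. The light pairs contribute $M_B^4\|F\|^2$ with the same phase space, and they cannot exceed the inclusive rate. To this order,
\begin{equation}
\|F\|\le1 .
\label{Fbound}
\end{equation}
For the current $\bar d\slashed q\gamma_5b$ the inclusive rate is the same. Isospin assigns half of it to $I=1$ states, which leaves half for $I=0$. Equation~(\ref{Fbound}) thus covers $X_1$ and $X_0$ as well.

\subsection{Helicity amplitudes}\label{sec:amp}

We label the operators as in Ref.~\cite{MY}, so that $C_2\simeq1$, and add the charm current-current operators and the chromomagnetic operator. With $\lambda_p=V_{pb}V_{pD}^*$ and $D=d,s$, the $\bar B^0$ amplitude is
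\begin{equation}
\bar{\cal A}=\frac{G_F}{\sqrt2}M_B^2\sum_{p=u,c}\lambda_p\,a^p .
\end{equation}
The $B^0$ amplitude follows from $\lambda_p\to\lambda_p^*$.

We use the factorization formula of Ref.~\cite{BBNS}, with the pair in place of one meson~\cite{KMV}. We keep the leading power in $1/m_b$ at $O(\alpha_s)$, which is the first nonvanishing order. We also keep the scalar penguin, which is power suppressed but starts at $O(\alpha_s^0)$. Annihilation, twist-3 spectator scattering and the small photonic and $O_{7,8}$ penguins are left out. As in Ref.~\cite{MY}, the twist-2 DAs are truncated at the first Gegenbauer term, the twist-3 DAs are asymptotic, and two-gluon DAs are omitted.

The kernels of Ref.~\cite{BBNS}, integrated with $18x\bar x(2x-1)$, give the following moments. The vertex kernel gives $V=\frac{11}{2}-3i\pi$. The spectator and chromomagnetic kernel $1/\bar x$ gives 3. The loop of a quark with $s=m_q^2/m_b^2$ gives
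\begin{equation}
G(s)=\tfrac12+12s+126s^2-216s^3-108s^2(1-2s)\sqrt{1-4s}\;\ell+36s^2(1-4s+6s^2)\,\ell^2,
\end{equation}
where $\ell=2\,{\rm artanh}\sqrt{1-4s}-i\pi$.

Terms independent of $x$ drop out because the DA integrates to zero. The $(V-A)(V+A)$ kernels follow from the $(V-A)(V-A)$ ones by $x\leftrightarrow\bar x$ and a change of sign, so they give the same result for an odd DA. All amplitudes are therefore built from four blocks, where the subscript names the emitted system:
\begin{equation}
\begin{aligned}
N_S&=\hat\alpha\,V F_T\,\beta+h\,\beta_T\beta, &\qquad P_S^p&=\hat\alpha\,\pi^pF_T\,\beta+a_6^pF_T\,\chi,\\
N_T&=\hat\alpha\,V F\,\beta_T+h\,\beta_T\beta, & P_T^p&=\hat\alpha\,\pi^pF\,\beta_T .
\end{aligned}
\label{blocks}
\end{equation}
The moments $\beta$ and $\beta_T$ are taken at the hard-collinear scale $\mu_0$. The Wilson coefficients and $\chi$ are taken at $m_b$, and a conventional sign is absorbed in $\chi$. With $s_u=0$ and $s_c=m_c^2/m_b^2$,
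\begin{align}
\hat\alpha&=\frac{\alpha_s(m_b)}{9\pi}\left[\frac{\alpha_s(m_b)}{\alpha_s(\mu_0)}\right]^{32/75},\qquad
h=\frac{4\pi\alpha_s(\mu_0)f_B}{3M_B\lambda_B},\\
\pi^p&=-C_2G(s_p)-C_3[G(0)+G(1)]-(C_4+C_6)[3G(0)+G(s_c)+G(1)]-6C_{8g},\\
a_6^p&=C_6+\frac{C_5}{3}+\frac{\alpha_s(m_b)}{9\pi}\Big\{C_2\big[\tfrac23-\hat G(s_p)\big]+C_3\big[\tfrac43-\hat G(0)-\hat G(1)\big]\nonumber\\
&\hspace{3.2cm}-(C_4+C_6)\big[3\hat G(0)+\hat G(s_c)+\hat G(1)\big]-6C_5-2C_{8g}\Big\}.
\end{align}
Here $\lambda_B^{-1}$ is the inverse moment of the $B$-meson DA, and $\hat G(s)=\frac{16}{9}(1-3s)-\frac23[\ln s+(1-4s)^{3/2}\ell]$~\cite{BBNS}. The terms proportional to $\hat\alpha$ are absent from Refs.~\cite{MY,Li}. In collinear factorization they are of the same order as the spectator term $h$.

The emitted system can be $D\bar u$, $D\bar q$ with a down-type $q$, a neutral pair $u\bar u$, or a neutral pair $d\bar d$ or $s\bar s$. The respective coefficients of $N$ are
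\begin{equation}
t=\delta_{pu}C_1+C_3+C_9,\quad d=C_3-\tfrac12C_9,\quad
e_u=\delta_{pu}C_2+C_4+C_6+C_{10},\quad e_d=C_4+C_6-\tfrac12C_{10}.
\end{equation}
The block $P$ accompanies the first two. Let $k_\pm=d+e_d\pm e_u$, and let a superscript $s$ mean $(\beta,\chi)\to(\beta_s,\chi_s)$. Projecting on the flavor wave functions gives, up to an overall sign for each $B^0$ final state,
\begin{equation}
\begin{aligned}
a(a_2^+X^-)&=tN_T+P_T,\qquad a(K_2^{*+}X^-)=tN_T+P_T,\qquad a(a_2^-X^+)=tN_S+P_S,\\
a(a_2^0X_1)&=\tfrac12\,[k_-N_S+k_-N_T+P_S+P_T],\\
a(f_2^nX_1)&=\tfrac12\,[k_-N_S+k_+N_T+P_S+P_T],\\
a(a_2^0X_0)&=\tfrac12\,[k_+N_S+k_-N_T+P_S+P_T]+e_dN_S^s/\sqrt2,\\
a(f_2^nX_0)&=\tfrac12\,[k_+N_S+k_+N_T+P_S+P_T]+e_dN_S^s/\sqrt2,\\
a(f_2^sX_{0,1})&=e_dN_T/\sqrt2,\\
a(K_2^{*0}X_1)&=[(e_u-e_d)N_S-dN_T-P_T]/\sqrt2,\\
a(K_2^{*0}X_0)&=[(e_u+e_d)N_S+dN_T+P_T]/\sqrt2+(d+e_d)N_S^s+P_S^s .
\end{aligned}
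\label{amps}
\end{equation}
The physical isoscalar tensors are $f_2=f_2^n\cos\phi+f_2^s\sin\phi$ and $f_2'=f_2^n\sin\phi-f_2^s\cos\phi$, with $f_2^n=(u\bar u+d\bar d)/\sqrt2$ and $f_2^s=s\bar s$.

The spectator term is the same in $N_S$ and $N_T$, and $k_++k_-$ does not contain $C_2$. Tree spectator scattering therefore cancels in $f_2^nX_1$ and $a_2^0X_0$, while it adds in $a_2^0X_1$ and $f_2^nX_0$.

\section{Numerical Results And Discussions}\label{sec:num}

In terms of the norm~(\ref{norm}), the $CP$-averaged branching fraction summed over the channels is
\begin{equation}
{\cal B}=\frac{\kappa|\lambda_c|^2}{2}\Big(\|a^c+\zeta a^u\|^2+\|a^c+\zeta^*a^u\|^2\Big),\qquad
\kappa=\frac{\tau_B G_F^2M_B^3}{32\pi},\qquad \zeta=\frac{\lambda_u}{\lambda_c}.
\label{rate}
\end{equation}
We have replaced the recoil momentum by its upper limit $M_B/2$.

Each amplitude has the form $a^p=\sum_gc_g^p\,g(\omega)$, where $g$ runs over $\beta,\beta_s,F,\chi,\chi_s$ and the $c^p_g$ are constants. Since $\sqrt{\cal B}$ is a norm of the pair $(a^u,a^c)$, the triangle inequality gives
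\begin{equation}
\sqrt{\cal B}\le\sum_gw_g\|g\|,\qquad
w_g^2=\kappa|\lambda_c|^2\Big(|c_g^c+c_g^u\,{\rm Re}\,\zeta|^2+|c_g^u|^2({\rm Im}\,\zeta)^2\Big).
\label{master}
\end{equation}
Together with Eqs.~(\ref{bbound}), (\ref{sbound}) and (\ref{Fbound}), this bounds every rate with no $S$-wave input. All numbers below follow from the closed formulas by elementary arithmetic.

\begin{table}[htbp]
\caption{Input parameters. The Wilson coefficients at $\mu=m_b$ are from Ref.~\cite{BBNS}. The CKM parameters, $f_B$ and $\phi$ are those of Ref.~\cite{MY}.}
\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{llll}
$M_B=5.28$ GeV & $m_b=4.2$ GeV & $m_c=1.3$ GeV & $\tau_B=1.519$ ps\\
$f_B=0.19$ GeV & $\lambda_B=0.35$ GeV & $\phi=9^\circ$ & $M^2=\mu_0^2=2$ GeV$^2$\\
$\alpha_s(1\,{\rm GeV})=0.47$ & $\alpha_s(\mu_0)=0.37$ & $\alpha_s(m_b)=0.224$ & $\omega_c=1.2$ GeV\\
$\lambda=0.2265$ & $A=0.790$ & $\bar\rho=0.141$ & $\bar\eta=0.357$\\
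$C_1=-0.190$ & $C_2=1.081$ & $C_3=0.014$ & $C_4=-0.036$\\
$C_5=0.009$ & $C_6=-0.042$ & $C_9=-0.0097$ & $C_{10}=0.0017$\\
$C_{8g}=-0.151$ & $\langle\frac{\alpha_s}{\pi}G^2\rangle=0.012$ GeV$^4$ & $\alpha_s\langle\bar qq\rangle^2=1.8\times10^{-4}$ GeV$^6$ &
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the DA. With the inputs of Table~\ref{tab:in}, the Born, $O(\alpha_s)$, gluon-condensate and four-quark terms of Eq.~(\ref{OPE}) are
\begin{equation}
{\cal S}=(10.13-3.46-0.17+0.53)\times10^{-3}\ {\rm GeV}^2=7.0\times10^{-3}\ {\rm GeV}^2 .
\end{equation}
To allow for the truncation, we add a positive $O(\alpha_s^2)$ term whose relative size is the square of the first correction, and we triple the four-quark term. We thus use ${\cal S}\le9.3\times10^{-3}$~GeV$^2$.

For a narrow state at $0.98$~GeV, Eq.~(\ref{bbound}) then gives $|\beta(\mu_0)|\le0.204$~GeV. The $a_2(1320)$ appears in the same spectral sum. With $f_{a_2}(1\,{\rm GeV})=0.107$~GeV~\cite{Yang} and the evolution factor $0.91$ from $1$~GeV to $\mu_0$, it takes up $\frac23f_{a_2}^2e^{-m_{a_2}^2/M^2}=2.7\times10^{-3}$~GeV$^2$. Subtracting it leaves $|\beta(\mu_0)|\le0.173$~GeV. At $\mu=1$~GeV the two limits are
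\begin{equation}
|\bar fB_1|_{a_0(980)}\le0.225\ {\rm GeV}\quad(\text{positivity alone}),\qquad
|\bar fB_1|_{a_0(980)}\le0.19\ {\rm GeV}\quad(a_2\text{ subtracted}).
\label{a0}
\end{equation}

The standard values are $\bar f=0.365\pm0.020$~GeV and $B_1=-0.93\pm0.10$~\cite{CCY}, so that $|\bar fB_1|=0.34\pm0.04$~GeV. With them the $a_0(980)$ alone would contribute $21\times10^{-3}$~GeV$^2$ to ${\cal S}$. This is three times the whole sum rule, and still twice the sum rule if the negative $O(\alpha_s)$ term is deleted. The recent value $B_1=-0.718$~\cite{Gao}, combined with the same $\bar f$, also violates Eq.~(\ref{a0}).

The nonstrange isoscalar values $\bar f=0.37$~GeV and $B_1=-0.78$~\cite{CCY} fail in the same way. If the $\sigma$ and the $f_0(980)$ share this DA with weights $\cos^2\theta$ and $\sin^2\theta$, they contribute at least $15\times10^{-3}$~GeV$^2$ for every $\theta$. Determinations of $\theta$ that rely on these moments should therefore be repeated.

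We turn to the rates. Equation~(\ref{sbound}) gives ${\cal S}_0=0.30$~GeV$^4$, which we raise to $0.32$~GeV$^4$ to allow for omitted terms. The scalar density grows by a factor $1.34$ from $\mu_0$ to $m_b$. For $\omega\le1.2$~GeV the three bounds are then
\begin{equation}
\|\beta\|,\ \|\beta_s\|\le0.23\ {\rm GeV},\qquad
\|\chi\|,\ \|\chi_s\|\le0.52\ {\rm GeV},\qquad \|F\|\le1 .
\label{norms}
\end{equation}

The tensor decay constants used in Ref.~\cite{MY} correspond to $\beta_T(\mu_0)\simeq0.13$~GeV for $a_2$ and $f_2^n$, and $0.15$~GeV for $K_2^*$ and $f_2^s$. The light-cone sum-rule form factors $A_0(0)=0.20$--$0.25$~\cite{Yang,CY} give $F_T=\sqrt{8/3}\,A_0|\vec p_T|^2/(M_Bm_T)=0.30$--$0.32$, with the same sign as $\beta_T$. We take $F_T=0.32$. Table~\ref{tab:B} shows the resulting weights and limits. Its eleven rows contain all 26 modes of Ref.~\cite{MY}.

\begin{table}[htbp]
\caption{Weights and upper limits for $\omega\le1.2$~GeV. Each limit applies to the sum of the $\pi\eta$ (or $\pi\pi$) and $K\bar K$ channels, and hence to each of them. The weights $w_\beta$ and $w_\chi$ include the $\bar ss$ terms and are in $10^{-3}$~GeV$^{-1}$; $w_F$ is in $10^{-3}$. For $f_2$ and $f_2'$ the two flavor components are added in modulus. The last column gives the central values of Ref.~\cite{MY} for $\pi\eta$, or $3/2$ times those for $\pi^+\pi^-$.}
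\label{tab:B}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$B^0\to$ & $w_\beta$ & $w_F$ & $w_\chi$ & Limit on $10^6\,{\cal B}$ & $10^6\,{\cal B}$ in Ref.~\cite{MY}\\ \hline
$a_2^+X^-$ & 0.30 & 0.23 & 0 & 0.09 & 5.4\\
$a_2^-X^+$ & 0.74 & 0 & 2.66 & 2.4 & 0.56\\
$a_2^0X_1$ & 2.31 & 0.37 & 1.33 & 2.5 & 2.4\\
$f_2X_1$ & 0.91 & 0.44 & 1.31 & 1.8 & 41\\
$f_2'X_1$ & 0.38 & 0.17 & 0.21 & 0.14 & 0.78\\
$a_2^0X_0$ & 1.45 & 0.37 & 1.33 & 1.9 & 6.7 ($f_0$), 6.0 ($\sigma$)\\
$f_2X_0$ & 2.76 & 0.44 & 1.31 & 3.1 & 3.1 ($f_0$), 2.0 ($\sigma$)\\
$f_2'X_0$ & 0.67 & 0.17 & 0.21 & 0.19 & 0.17 ($f_0$), 0.06 ($\sigma$)\\
$K_2^{*+}X^-$ & 0.09 & 1.09 & 0 & 1.2 & 0.28\\
$K_2^{*0}X_1$ & 0.52 & 0.75 & 0 & 0.76 & 1.4\\
$K_2^{*0}X_0$ & 6.07 & 0.75 & 12.4 & 74 & 6.5 ($f_0$), 12 ($\sigma$)
\end{tabular}
\end{ruledtabular}
\end{table}

The previous central values exceed the limits by factors of about 60 for $a_2^+a_0^-$, 23 for $f_2a_0^0$, 6 for $f_2'a_0^0$, and 3 for $a_2^0f_0$ and $a_2^0\sigma$. The first two gaps survive changes of the inputs:
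\begin{itemize}
\item With $F_T=0.40$ and $\lambda_B=0.2$~GeV, the two limits become $0.12\times10^{-6}$ and $2.4\times10^{-6}$.
\item With the cut raised to $2$~GeV, above which Ref.~\cite{MY} finds a negligible rate, they become $0.13\times10^{-6}$ and $4.6\times10^{-6}$.
\item The product $\alpha_sC_1$ is about twice as large at $m_b/2$ as at $m_b$. This can raise the $a_2^+X^-$ limit by a factor of four to five.
\end{itemize}

The pQCD calculation includes power corrections that we have left out, so Table~\ref{tab:B} does not exclude its values in full QCD. It does show how large those corrections would have to be. For $f_2a_0^0$ they would need a tree amplitude of about $0.07$~GeV, twice the color-allowed amplitude $f_\pi F^{B\to\pi}$ of $B^0\to\pi^+\pi^-$. For $a_2^+a_0^-$ they would have to produce a rate of $4\times10^{-6}$ on their own, about 50 times that of the annihilation decay $B^0\to K^+K^-$~\cite{LHCb}. The three $K_2^*$ rows are less secure, because penguin annihilation is needed to explain $B\to K_2^*\pi$~\cite{CY}. We draw no conclusion from the factor of two in $K_2^{*0}X_1$.

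One possible source of enhancement can be seen in the formulas of Ref.~\cite{MY}. In the notation of that paper, the gluon virtuality is $M_B^2(1-r^2)x_Bz$ for tensor emission but $M_B^2r^2x_3(x_B-\bar\eta x_3)$ for pair emission, with $r=m_T/M_B$. The second expression vanishes as $r\to0$, where the two should have the same form. The spectator was given only the light-cone component parallel to the tensor meson, which removes the leading term $2k_B^+k_3^-$. We have not re-evaluated those integrals, and this point does not affect $a_2^+a_0^-$.

The bound on $\beta$ gives a two-sided result for $B^0\to a_2^-a_0^+$, which does not involve $F$. For a narrow resonance, $R=\beta/\chi$ is real by time-reversal invariance. With ${\cal A}_{CP}=(\bar\Gamma-\Gamma)/(\bar\Gamma+\Gamma)$, the coefficients in the Appendix give
\begin{equation}
{\cal B}=\kappa|\lambda_c|^2\chi^2\,(182-58R+14R^2)\times10^{-6},\qquad
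{\cal A}_{CP}=-2\bar\eta\;\frac{44-40R+17R^2}{182-58R+14R^2}.
\end{equation}
The scalar decay constant $\bar f(1\,{\rm GeV})=0.365$~GeV is allowed by Eq.~(\ref{sbound}) and corresponds to $|\chi|=0.26$~GeV. Then $|R|\le0.67$, and
\begin{equation}
3.9\times10^{-7}\le{\cal B}(B^0\to a_2^-a_0^+)\le6.0\times10^{-7},\qquad -25\%\le{\cal A}_{CP}\le-12\% .
\end{equation}
These ranges cover every allowed Gegenbauer coefficient of either sign. The spread in the rate is $\pm21\%$, compared with $^{+100}_{-57}\%$ from the same parameter in Ref.~\cite{MY}. The uncertainties from $F_T$, $\bar f$ and power corrections are additional.

Finally, consider $B^0\to K_2^{*0}X_0$ in any channel and mass range below the cut. Write
\begin{equation}
a^c+\zeta a^u=(1+\zeta)\Big[a^c+\frac{\zeta}{1+\zeta}(a^u-a^c)\Big].
\end{equation}
The two norms in Eq.~(\ref{rate}) then differ by at most $2|{\rm Im}\,\zeta|\,\|a^u-a^c\|/|1+\zeta|$. For nonnegative $x$ and $y$ one has $|x^2-y^2|/(x^2+y^2)\le|x-y|/\sqrt{(x^2+y^2)/2}$. By Eq.~(\ref{norms}), the $\beta$, $\beta_s$, $F$ and $\chi_s$ terms give $\|a^u-a^c\|\le(7.1+0.5+0.8+1.6)\times10^{-3}$~GeV. Therefore
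\begin{equation}
|{\cal A}_{CP}|\le\frac{3.3\times10^{-4}}{\sqrt{\cal B}} .
\end{equation}
The measured value ${\cal B}(B^0\to K_2^{*0}f_0[\to\pi\pi])=(8.6\pm2.0)\times10^{-6}$~\cite{BaBar} gives $|{\cal A}_{CP}|\le11\%$ at its center, for any flavor content of the $f_0(980)$.

\section{Summary}\label{sec:sum}

We have analyzed $B^0\to T(\pi\pi,K\bar K,\pi\eta)$ without a quark model, mixing angle or line shape for the scalar resonances. Positivity limits the first moment of the $S$-wave DA and excludes the values commonly used for the $a_0(980)$ and for the nonstrange isoscalar component. This result does not rely on factorization, and it applies to every hard process that involves these DAs.

At leading power and $O(\alpha_s)$, with the scalar penguin included, we obtained upper limits for all 26 modes of Ref.~\cite{MY}. No $b\to d$ mode exceeds about $3\times10^{-6}$, whereas the previous predictions reach $4\times10^{-5}$. We also obtained ranges for the rate and $CP$ asymmetry of $B^0\to a_2^-a_0^+$, and a limit on the $CP$ asymmetry of $B^0\to K_2^{*0}f_0$. A rate well above Table~\ref{tab:B} at LHCb or Belle~II could not be explained by adjusting the mixing angle, the line shapes or the first Gegenbauer coefficient. It would measure the terms omitted in Sec.~\ref{sec:amp}.

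\section*{APPENDIX: SUM RULE AND FACTORIZATION FORMULAS}
\setcounter{equation}{0}
\renewcommand\theequation{A.\arabic{equation}}

\emph{Perturbative spectral density.} The Born term is $\frac{3}{2\pi^2}\int_0^1dx\,x\bar x(2x-1)^2=1/(20\pi^2)$. For the vector current $\bar q_1\slashed zq_2$, the relative correction is known to be $3\alpha_sC_F/4\pi$. Soft and collinear singularities are universal, so we calculate only the difference between the relative corrections for $O$ and for the vector current.

For the virtual part we use Feynman gauge in $4-2\epsilon$ dimensions. Graphs with a gluon attached to the operator are scaleless. The form factor depends only on $Q^2=-q^2$, so we may set $z\cdot q=0$. Let $a$ and $b$ be the Feynman parameters of the two quark lines. The vertex graph is that of the vector current times $1-a-b$, because the term with $z\cdot l$, where $l$ is the shifted loop momentum, is proportional to $\slashed z\slashed z=0$. The difference of the form factors is
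\begin{align}
&-\frac{\alpha_sC_F}{2\pi}\Big(\frac{\mu^2e^{\gamma_E}}{Q^2}\Big)^{\epsilon}\int_{a+b\le1}\!da\,db\,\frac{a+b}{(ab)^\epsilon}
\Big[(1-\epsilon)^2\Gamma(\epsilon)-\Gamma(1+\epsilon)\frac{\bar a\bar b-\epsilon ab}{ab}\Big]\nonumber\\
&\qquad=\frac{\alpha_sC_F}{4\pi}\Big(\frac{\mu^2}{Q^2}\Big)^{\epsilon}\Big(-\frac{8}{3\epsilon}-\frac{52}{9}\Big).
\end{align}
This form factor is known to three loops~\cite{Ahmed}. After renormalization it contributes $\frac{\alpha_sC_F}{4\pi}\big(\frac{16}{3}\ln\frac{s}{\mu^2}-\frac{104}{9}\big)$ to the relative rate.

For real emission, label the quark, antiquark and gluon by $1,2,3$. Set $s=1$, $s_{23}=u$, $s_{13}=\bar uv$ and $y_i=z\cdot p_i/z\cdot q$. Let ${\cal M}_1$ and ${\cal M}_2$ be the vector-current graphs with emission from the quark and from the antiquark. In the gauge $z\cdot A=0$ the amplitude of $O$ is
\begin{equation}
{\cal M}=(2y_1-1)({\cal M}_1+{\cal M}_2)+2y_3{\cal M}_1 .
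\end{equation}
Take the gluon helicity opposite to that of the quark, and set $2z\cdot q=1$. Up to a common factor,
\begin{equation}
{\cal M}_1+{\cal M}_2=\frac{\langle1z\rangle\langle1|q|z]}{\langle13\rangle\langle32\rangle},\qquad
y_3{\cal M}_1=\pm\frac{\langle1z\rangle^2[z2][z3]}{\langle13\rangle}.
\end{equation}
The sign is fixed by requiring ${\cal M}_2/{\cal M}_1\to0$ when partons 1 and 3 are collinear.

In the rest frame let $\vec z$ have polar angle $\vartheta$ and azimuth $\psi$ about $\vec p_1$, and put $x=\sin^2(\vartheta/2)$. Up to a phase,
\begin{equation}
{\cal M}=\sqrt{\frac{\bar u}{uv}}\;\Big\{\sqrt{x\bar x}\,(2x-1-4uvx)+2\sqrt{uv\bar v}\,\big(ux^2e^{i\psi}-x\bar xe^{-i\psi}\big)\Big\}.
\end{equation}
For the vector current the braces contain only $\sqrt{x\bar x}$. Averaging the squared braces over $x$ and $\psi$, and dividing by the Born average, gives 1 for the vector current. For $O$ it gives
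\begin{equation}
1-4uv+24u^2v^2+24u^3v\bar v+4uv\bar v .
\end{equation}
The measure is $\frac{\alpha_sC_F}{2\pi}\,\bar u\,du\,dv$, and the other gluon helicity contributes equally. The difference is therefore
\begin{equation}
\frac{\alpha_sC_F}{\pi}\int_0^1du\,dv\;\bar u^2\,(-4v+24uv+24u^2\bar v)=\frac{\alpha_sC_F}{4\pi}\,\frac{44}{15}.
\end{equation}
Since $3-\frac{104}{9}+\frac{44}{15}=-\frac{253}{45}$, we obtain
\begin{equation}
\rho(s)=\frac{1}{20\pi^2}\Big[1+\frac{\alpha_s}{\pi}\Big(\frac{16}{9}\ln\frac{s}{\mu^2}-\frac{253}{135}\Big)\Big].
\end{equation}
Its Borel integral is the first term of Eq.~(\ref{OPE}).

\emph{Condensates.} Let $\Pi_{jk}$ be the correlator with $j$ and $k$ powers of $iz\cdot\overleftrightarrow D$ at the two vertices. We need $\Pi_{11}$. For even $j$ and with vacuum saturation, the Borel-transformed power corrections to $\Pi_{j0}$ are~\cite{CZ}
\begin{equation}
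\frac{\langle\frac{\alpha_s}{\pi}G^2\rangle}{12M^2}+\frac{16\pi}{81}(4j-7)\frac{\alpha_s\langle\bar qq\rangle^2}{M^4}.
\label{CZ}
\end{equation}

In a constant gluon field the quark propagator is a Wilson line times a function of the separation $x$. Acting on the Wilson lines, the derivatives at the two vertices become $K+2\varphi$ and $K-2\varphi$. Here $K$ contains the ordinary derivatives and $\varphi=\frac g2G_{\mu\nu}z^\mu x^\nu$. Terms linear in $\varphi$ multiply a $\gamma_5$ trace containing $\slashed z$ twice, which vanishes. Thus $\Pi_{20}$ contains $K^2+4\varphi^2$ and $\Pi_{11}$ contains $K^2-4\varphi^2$.

The color and vacuum average is $\langle\varphi^2\rangle=-\frac{\pi^2}{72}\langle\frac{\alpha_s}{\pi}G^2\rangle(z\cdot x)^2$. We apply $(z\cdot x)^2\to-(z\cdot\partial_q)^2$ to the free vector correlator $-(z\cdot q)^2\ln(-q^2)/4\pi^2$. One insertion of $\varphi^2$ then gives $\langle\frac{\alpha_s}{\pi}G^2\rangle/(72q^4)$. The coefficient in $\Pi_{11}$ is $\frac1{12}-\frac8{72}=-\frac1{36}$.

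The four-quark term has a part with a hard gluon and a part with a soft quark line. In the first, the operator with $j=0$ produces a gluon of polarization index $\alpha$ through the vertex $2i\epsilon^{\alpha\mu\nu\beta}q_\mu z_\nu A^a_\beta/q^2$. For $j=2$ this vertex is multiplied by $(z\cdot q)^2$. For $j=1$ it is
\begin{equation}
2\Big[\frac{z\cdot q}{q^2}\big(q^\alpha z^\beta-z^\alpha q^\beta+z\!\cdot\!q\,g^{\alpha\beta}\big)-z^\alpha z^\beta\Big]V^a_\beta ,
\end{equation}
where $V^a$ and $A^a$ are the color-octet vector and axial currents of the soft quarks. For $j=0$ and $j=1$ the contraction of the tensor with its conjugate is $8(z\cdot q)^{2+2j}/q^4$. Vacuum saturation gives $\langle V^aV^a\rangle=-\langle A^aA^a\rangle$. In the units of the factor $4j-7$ in Eq.~(\ref{CZ}), the hard part is $-9$ for $\Pi_{00}$~\cite{SVZ} and $\Pi_{20}$, and hence $+9$ for $\Pi_{11}$.

It follows that the soft part of $\Pi_{20}$ is $1+9=10$. The soft part of $\Pi_{11}$ differs from it by a double commutator of $z\cdot D$ with the hard propagator. At dimension six this is proportional to $\langle\bar q_1\slashed z[z\cdot D,[z\cdot D,q\cdot D]]q_1\rangle$, which vanishes because $z^2=0$. The total is $9+10=19$, and $19\times16/81=304/81$, as in Eq.~(\ref{OPE}). The loop-suppressed three-gluon condensate is not included.

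\emph{Amplitude coefficients.} The inputs of Table~\ref{tab:in} give
\begin{equation}
\begin{gathered}
G(0)=0.5,\quad G(s_c)=0.088-0.978i,\quad G(1)=-0.045,\\
\hat G(0)=1.778+2.094i,\quad \hat G(s_c)=2.146+1.015i,\quad \hat G(1)=0.072,\\
\pi^u=0.479-0.076i,\quad \pi^c=0.925+0.981i,\quad \hat\alpha=0.0064,\quad h=0.159\ {\rm GeV}^{-1},\\
a_6^u=-0.0419-0.0137i,\quad a_6^c=-0.0451-0.0044i .
\end{gathered}
\end{equation}
For $b\to d$ we have $\sqrt\kappa|\lambda_c|=0.197$~GeV$^{-1}$ and $\zeta=-(\bar\rho-i\bar\eta)$. For $b\to s$ we have $\sqrt\kappa|\lambda_c|=0.847$~GeV$^{-1}$ and $\zeta=0.0541(\bar\rho-i\bar\eta)$.

Table~\ref{tab:c} lists the coefficients of $\beta$ and $F$ that follow from Eqs.~(\ref{blocks}) and (\ref{amps}). The remaining pairs $(c^u,c^c)$, in units of $10^{-3}$, are as follows:
\begin{itemize}
\item The coefficient of $\chi$ in $a_2^-X^+$, and of $\chi_s$ in $K_2^{*0}X_0$, is $(-13.42-4.37i,\ -14.43-1.41i)$. The coefficient of $\chi$ in the $a_2^0$ and $f_2^n$ modes is half of this.
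\item The coefficient of $\beta_s$ is $-1.79+1.08i$ for both $p$ in $a_2^0X_0$ and $f_2^nX_0$. In $K_2^{*0}X_0$ it is $(-1.13+1.00i,\ -0.21+3.18i)$.
\end{itemize}

\begin{table}[htbp]
\caption{Coefficients $c_\beta^p$ (in $10^{-3}$) and $c_F^p$ (in $10^{-3}$~GeV).}
\label{tab:c}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $c_\beta^u$ & $c_\beta^c$ & $c_F^u$ & $c_F^c$\\ \hline
$a_2^+X^-$ & $-3.85$ & $0.09$ & $-0.45+1.40i$ & $0.79+0.79i$\\
$a_2^-X^+$ & $-4.96+3.44i$ & $2.04+1.93i$ & 0 & 0\\
$a_2^0X_1$ & $-27.6+10.2i$ & $1.38+0.85i$ & $-2.24+4.15i$ & $0.42+0.35i$\\
$f_2^nX_1$ & $-6.76+10.2i$ & $-0.20+0.85i$ & $2.37-3.75i$ & $0.07+0.95i$\\
$a_2^0X_0$ & $4.58-9.22i$ & $-1.06+2.33i$ & $-2.24+4.15i$ & $0.42+0.35i$\\
$f_2^nX_0$ & $25.4-9.22i$ & $-2.64+2.33i$ & $2.37-3.75i$ & $0.07+0.95i$\\
$f_2^sX_{0,1}$ & $-1.33$ & $-1.33$ & $-0.30+0.51i$ & $-0.30+0.51i$\\
$K_2^{*+}X^-$ & $-4.44$ & $0.10$ & $-0.52+1.61i$ & $0.91+0.91i$\\
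$K_2^{*0}X_1$ & $26.6-14.8i$ & $-0.25-0.04i$ & $-0.40+0.17i$ & $-0.70-0.55i$\\
$K_2^{*0}X_0$ & $23.4-12.7i$ & $-3.54+2.12i$ & $0.40-0.17i$ & $0.70+0.55i$
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
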